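\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[top=3cm,bottom=3cm,left=2cm,right=2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\trace}{trace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Convex hulls of surfaces in fourspace, via conics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Meroni, Ranestad and Sinn showed that the convex hull of a compact real Del Pezzo surface in fourspace is bounded by two quadratic cones. We give a short proof by linear algebra: the convex hull is a family of rectangles over the intersection of the interiors of two plane conics. The same conics determine the topology of the surface and the choice of the two cones. We also treat Veronese surfaces directly, and we correct the corresponding statement for Bordiga surfaces.
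\end{abstract}

\section{Introduction}

A basic invariant of a semi-algebraic convex body is its algebraic boundary, the smallest variety that contains its boundary. When the body is the convex hull of a smooth variety $X$, a formula of Ranestad and Sturmfels \cite{RS} lists the possible components. They are dual to families $X^{[k]}$ of hyperplanes with $k$ points of tangency. Meroni, Ranestad and Sinn \cite{MRS} worked out this list for Veronese, Del Pezzo and Bordiga surfaces in $\PP^4$. Their main result, \cite[Theorem 3.7]{MRS}, concerns Del Pezzo surfaces of degree $4$. It says which of them are compact in some affine chart, and that the algebraic boundary then consists of two singular quadrics of the defining pencil. Its proof enumerates the components of $X^{[2]}$, $X^{[3]}$ and $X^{[4]}$, and discards most of them by dimension and curvature. It also uses the classification of the real forms, the connectedness of their families, and a separate analysis of the disconnected case.

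We prove this theorem by computing the convex hull itself. First, we show that a surface with real points but no real lines has equations
\[
s^2+a(y)=0,\qquad t^2+b(y)=0,\qquad (s,t,y)\in\R\times\R\times\R^3,
\]
for two suitable conics $a,b$. Then we replace both equations by inequalities. The resulting set is convex, and its fiber over each $y$ is a rectangle with corners on $X$. So it is the convex hull. The three topological types correspond to conics with $0$, $2$ or $4$ real common points. The full statement is Theorem~\ref{thm:delpezzo}. The classification of real forms enters only to give the three types their usual names.

Several ingredients have precedents. Y{\i}ld{\i}ran \cite{Yil} described the convex hull of a set given by two strict quadratic inequalities through the ends of an interval of forms with one negative eigenvalue. Burer and K{\i}l{\i}n\c{c}-Karzan \cite{BK}, and Wang and K{\i}l{\i}n\c{c}-Karzan \cite{WK}, obtain convex hulls of sets involving quadratic inequalities by moving points along the kernel of such an extreme form. Here we have two equations, and we take the kernels at both ends as coordinate axes. Following the signature around a real pencil is the method of Wall \cite{Wall} and Krasnov \cite{Kra}, and Proposition~\ref{prop:lines} is a case of Krasnov's criterion for real linear subspaces. We include its proof and use none of these results.

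For completeness we also discuss the other two surfaces. Theorem~\ref{thm:veronese} recovers \cite[Theorem 2.1]{MRS} on Veronese surfaces from standard facts on binary quartics. For Bordiga surfaces, \cite[Theorem 4.10]{MRS} does not hold as stated in the version we cite, because the convex hull can have tetrahedral facets. Theorem~\ref{thm:bordiga} gives a corrected inclusion. Section~\ref{sec:delpezzo}, which contains the main proof, is independent of both.

\subsection{Setting}

Let $X\subset\PP^4$ be a smooth irreducible real surface that lies in no hyperplane, and let $\widehat X\subset\R^5$ be the cone over $X(\R)$. A nonzero real linear form $\ell$ defines an affine chart, which we identify with $\{\ell=1\}\subset\R^5$. We write $\conv_\ell X$ for the convex hull of the real points of $X$ in this chart, and $\partial_a(\conv_\ell X)\subset\PP^4$ for the Zariski closure of its boundary. A hyperplane section is nowhere dense in $X(\R)$. Hence the part of $X(\R)$ in the chart is compact exactly when $\ell$ has no zero on $X(\R)$. In that case we call $\ell$ \emph{admissible}.

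Suppose that a convex cone $K\subset\R^5$ is generated by $\widehat X\cap K$, and that $\widehat X\subset K\cup -K$. If $\ell$ is positive on the nonzero points of $\widehat X\cap K$, then rescaling these points gives
\begin{equation}\label{eq:cone}
\conv_\ell X=K\cap\{\ell=1\}.
\end{equation}

The signature of a quadratic form lists its numbers of positive, negative and zero eigenvalues. The signature of a quadric is that of its equation, up to sign. We write $c(\cdot,\cdot)$ for the bilinear form of a quadratic form $c$.

\section{Veronese}

Let $A$ be a real symmetric $3\times3$ matrix of rank $3$. The surface $X_A\subset\PP^4$ is the isomorphic projection from $A$ of the surface of rank one matrices $ww^T$ in $\PP^5$. Its real locus is $\PP^2(\R)$.

\subsection[The complex picture]{The $\C$omplex picture}

Identify $w\in\C^3$ with the binary quadric $w_0u^2+w_1uv+w_2v^2$. Multiplication maps the symmetric matrices onto the binary quartics and sends $ww^T$ to $w^2$. Its kernel is spanned by the matrix with antidiagonal $(-1,2,-1)$ and zeros elsewhere. Up to sign, every indefinite $A$ is congruent to this matrix over $\R$. For such $A$, we can therefore identify $X_A$ with the surface of squares among binary quartics. The quartics with a multiple root form the discriminant, an irreducible hypersurface of degree $6$.

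\subsection[The real picture]{The $\R$eal picture}

Let $A$ be indefinite. The real squares generate the cone $K$ of nonnegative binary quartics. Integration over the unit circle is an admissible linear form. Since $X_A(\R)$ is connected, every admissible $\ell$ has constant sign on the nonzero squares, so \eqref{eq:cone} applies to $\ell$ or $-\ell$. A quartic in the boundary of $K$ has a real zero, which is multiple. Hence the algebraic boundary is the discriminant.

Let $A$ be definite. The linear forms on $\R^5$ are the conics $w^TBw$ with $\trace(AB)=0$, so each nonzero one is indefinite. If $\conv_\ell X_A$ lay in a half-space, there would be such a conic $\ell'$, not proportional to $\ell$, with $\ell\ell'\geq0$ on $\R^3$. But $\ell$ is reduced and changes sign across each of its components. So $\ell$ divides $\ell'$, a contradiction. We have shown the following.

\begin{theorem}\label{thm:veronese}
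If $A$ is definite, then $\conv_\ell X_A=\R^4$ in every chart. If $A$ is indefinite, then admissible charts exist, and in each of them $\partial_a(\conv_\ell X_A)$ is an irreducible hypersurface of degree $6$.
\end{theorem}

\section{Del Pezzo}\label{sec:delpezzo}

A smooth real Del Pezzo surface $X\subset\PP^4$ of degree $4$ is the complete intersection of two real quadrics \cite[Theorem 8.6.2]{Dol}. Let $\mathscr L$ be the pencil that they span. We use the standard fact that two quadrics $f,g$ in $\PP^n$ meet transversally if and only if $\det(\lambda f+\mu g)$ has $n+1$ distinct roots in $\PP^1$, see \cite[Proposition 2.1]{Reid}.

\subsection[The complex picture]{The $\C$omplex picture}

Choose a real basis $f,g$ of $\mathscr L$ with $f$ nonsingular. The matrix $f^{-1}g$ has five distinct eigenvalues $\lambda_i$, and its eigenvectors $e_i$ are orthogonal for both forms. We choose the $e_i$ so that complex conjugation permutes them as it permutes the $\lambda_i$. In this basis
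\[
f=\sum c_ix_i^2,\qquad g=\sum\lambda_ic_ix_i^2,\qquad c_i=f(e_i)\neq0 .
\]
The singular quadrics of $\mathscr L$ are the five cones $\lambda_if-g$. Each has rank $4$, so it is irreducible, and its vertex $e_i$ does not lie on $X$.

We recall the classical formula for the lines on $X$. Let $P(T)=\prod(T-\lambda_i)$. The coefficient of $T^4$ in the Lagrange interpolation formula for $T^j$ shows that $\sum_i\lambda_i^j/P'(\lambda_i)=0$ for $0\le j\le3$. Hence, for any $\varepsilon\neq0$, both $f$ and $g$ vanish on the span of the independent vectors
\begin{equation}\label{eq:line}
\sum z_ie_i\quad\text{and}\quad\sum\lambda_iz_ie_i,\qquad\text{where}\quad z_i^2=\frac{\varepsilon}{c_iP'(\lambda_i)} .
\end{equation}

\subsection[The real picture]{The $\R$eal picture}

From now on $\mathscr L$ is the real plane spanned by $f$ and $g$, and we assume $X(\R)\neq\emptyset$. Then no nonzero form in $\mathscr L$ is semidefinite. Indeed, the real zeros of a semidefinite form lie in its kernel, and the vertices are not on $X$. We call a form \emph{Lorentzian} if it has signature $(4,1,0)$.

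\begin{proposition}\label{prop:lines}
If $X$ contains no real line, then $\mathscr L$ contains a Lorentzian form.
\end{proposition}

\begin{proof}
Suppose that it contains none. Then every nonsingular form $\tau f-g$ has $2$ or $3$ positive eigenvalues. As $\tau$ increases through a real $\lambda_i$, this number changes by the sign of $c_i$. So the $c_i$ alternate in sign along the real roots of $P$. The numbers $P'(\lambda_i)$ alternate as well. Therefore $c_iP'(\lambda_i)$ has the same sign $\varepsilon=\pm1$ at all real roots. In \eqref{eq:line}, the $z_i$ are then real at the real roots, and we can choose them conjugate at conjugate roots. This gives a real line on $X$.
\end{proof}

A \emph{Lorentzian sector} is a connected component of the set of Lorentzian forms in $\mathscr L$. Each sector provides the coordinates announced in the introduction.

\begin{proposition}\label{prop:normal}
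Every Lorentzian sector consists of the positive combinations of two forms $q_1,q_2$ of signature $(3,1,1)$. In suitable real coordinates $(s,t,y)\in\R\times\R\times\R^3$,
\[
q_1=s^2+a(y),\qquad q_2=t^2+b(y).
\]
All forms $(1-\tau)a+\tau b$ with $0\le\tau\le1$ have signature $(2,1,0)$, and the conics $a$ and $b$ meet transversally in four complex points.
\end{proposition}

\begin{proof}
The singular forms in $\mathscr L$ fill finitely many lines through the origin, and there is at least one since the determinant has odd degree. So the sector has angle at most $\pi$, and it is bounded by the rays of two singular forms $q_1,q_2$. These are limits of Lorentzian forms, have rank $4$, and are not semidefinite. Hence both have signature $(3,1,1)$. In particular $q_2$ is not a negative multiple of $q_1$, and the angle is less than $\pi$.

The vertices of $q_1$ and $q_2$ are two of the $e_i$. Take them as the $t$-axis and the $s$-axis, respectively. The other three $e_i$ span a real subspace, with coordinates $y$. Then $q_1=\gamma s^2+a(y)$ and $q_2=\delta t^2+b(y)$. For small $\eta>0$, the Lorentzian form $q_1+\eta q_2$ has signature $(3,1,0)$ on $\{t=0\}$, because $q_1$ does. Thus $\delta>0$. By symmetry $\gamma>0$, and we rescale $s$ and $t$ to get $\gamma=\delta=1$.

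Deleting the terms in $s$ and $t$ from $(1-\tau)q_1+\tau q_2$ leaves a ternary form of signature $(2,1,0)$. Finally, $\det(\lambda q_1+\mu q_2)=\lambda\mu\det(\lambda a+\mu b)$, so the last factor has three distinct roots.
\end{proof}

We write $V_i\subset\PP^4$ for the quadric $q_i=0$. The next statement is the heart of the proof.

\begin{proposition}\label{prop:hull}
Let $q_1,q_2$ be as above, and let $B=\{q_1\le0,\ q_2\le0\}\subset\PP^4(\R)$. There is a linear form $h$ without zeros on $B$; in particular, $h$ is admissible. For any such $h$, and any admissible $\ell$ such that $\ell/h$ has constant sign on $X(\R)$,
\[
\conv_\ell X=B\qquad\text{and}\qquad\partial_a(\conv_\ell X)=V_1\cup V_2 .
\]
\end{proposition}

\begin{proof}
The surface $X(\R)$ has a point $(s,t,e)$ with $st\neq0$. Then $a(e)<0$ and $b(e)<0$. Let $N_a$ be the convex half of the double cone $\{a\le0\}\subset\R^3$ that contains $e$. It is given by $a(y)\le0$ and $a(e,y)\le0$, and $\sqrt{-a}$ is concave on it. Define $N_b$ in the same way, and put $D=N_a\cap N_b$. We claim that
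\begin{equation}\label{eq:halves}
\{a\le0,\ b\le0\}=D\cup-D .
\end{equation}
Let $y\neq0$ belong to the left hand side. Each form $c=(1-\tau)a+\tau b$ with $0\le\tau\le1$ has signature $(2,1,0)$ and $c(e)<0$. So it is positive definite on the $c$-orthogonal complement of $e$. Since $c(y)\le0$, we get $c(e,y)\neq0$ for all $\tau$. Hence $a(e,y)$ and $b(e,y)$ have the same sign, which proves the claim.

It follows that the cone over $B$ is $K\cup-K$, where
\[
K=\Big\{(s,t,y)\ \Big|\ y\in D,\ \ |s|\le\sqrt{-a(y)},\ \ |t|\le\sqrt{-b(y)}\Big\}.
\]
The cone $K$ is convex, by concavity of the two square roots. Its fiber over $y\in D$ is a rectangle, possibly degenerate, whose corners lie on $\widehat X$. So $K$ is generated by $\widehat X\cap K$.

The linear form $-a(e,y)$ is positive on $K\setminus\{0\}$, so it is a choice for $h$. This also shows that $K\setminus\{0\}$ is convex, so every choice of $h$ has constant sign on it. Then $\ell$ or $-\ell$ satisfies the hypothesis of \eqref{eq:cone}, and $\conv_\ell X=B$.

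The boundary of $B$ lies in $V_1\cup V_2$. Conversely, it contains the points with $y$ near $e$, $s=\sqrt{-a(y)}$ and $|t|<\sqrt{-b(y)}$. These form a three-dimensional subset of the irreducible quadric $V_1$, so $V_1$ is a component of the algebraic boundary. The same holds for $V_2$.
\end{proof}

It remains to read off the topology and the other singular quadrics. Let $m\in\{0,2,4\}$ be the number of real common points of the conics $a$ and $b$.

\begin{proposition}\label{prop:types}
The real locus of $X$ and the real singular quadrics of $\mathscr L$ are as in Table~\ref{tab:types}. If $m=0$, there is a second Lorentzian sector, bounded by the other two quadrics $V_3,V_4$ of signature $(3,1,1)$. In that case $\partial_a(\conv_\ell X)$ is $V_1\cup V_2$ or $V_3\cup V_4$ for every admissible $\ell$, and both occur.
\end{proposition}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
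\begin{tabular}{c||c|c|c}
$m$ & \textbf{real locus} & \textbf{signature $(3,1,1)$} & \textbf{signature $(2,2,1)$}\\
\hline\hline
$2$ & $S^2$ & $2$ & $1$\\ \hline
$4$ & $S^1\times S^1$ & $2$ & $3$\\ \hline
$0$ & $S^2\sqcup S^2$ & $4$ & $1$\\ \hline
\end{tabular}
\caption{The real locus, and the number of real singular quadrics of each signature.}
\label{tab:types}
\end{table}

\begin{proof}
Take $h=-a(e,\cdot)$ and $\Delta=D\cap\{h=1\}$. This is a compact convex set with interior in a plane, hence a closed disc. Its boundary is where $ab$ vanishes. By \eqref{eq:halves}, it contains all $m$ real common points of the conics. By transversality, the boundary passes from one conic to the other exactly at these points. In the chart $h=1$,
\[
X(\R)=\Big\{\big(\pm\sqrt{-a(y)},\ \pm\sqrt{-b(y)},\ y\big)\ \Big|\ y\in\Delta\Big\}.
\]
So we obtain $X(\R)$ by doubling $\Delta$ along its edges on $a$, and then doubling the result along its boundary.

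The singular quadrics other than $V_1,V_2$ are the $\lambda q_1+\mu q_2$ for which $\lambda a+\mu b$ is one of the three line pairs through the four common points. Complex conjugation preserves one of these pairs if $m=2$, and all three otherwise. For a real pair, $\lambda\mu<0$ by Proposition~\ref{prop:normal}.

\smallskip\noindent\textbf{(A): $m=2$ or $m=4$.}
If $m=2$, then $\Delta$ is a lens. The first doubling gives a disc and the second a sphere. If $m=4$, then $\Delta$ is a quadrilateral, and we get an annulus and then a torus. In both cases a real singular conic of the pencil has at least two real points, so it has signature $(1,1,1)$. Adding $\lambda s^2+\mu t^2$ gives the signature $(2,2,1)$.

\smallskip\noindent\textbf{(B): $m=0$.}
The boundary of $\Delta$ is one whole conic, say $b=0$. So $\Delta$ is the disc $b\le0$, and $a<0$ on it. All $e_i$ are real, so we can diagonalize $a$ and $b$ over $\R$. After rescaling,
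\[
q_1=s^2+\alpha y_1^2+\beta y_2^2-y_0^2,\qquad q_2=t^2+y_1^2+y_2^2-y_0^2,\qquad 0<\alpha<\beta<1 .
\]
Here $\alpha,\beta<1$ because $a<0$ on $\Delta$. They are positive by the signature of $a$, and distinct by transversality. In the chart $y_0=1$, the real locus consists of two spheres, distinguished by the sign of $s$. The other singular forms are
\begin{align*}
q_3&=q_2-q_1=t^2+(1-\alpha)y_1^2+(1-\beta)y_2^2-s^2,\\
q_4&=\beta q_2-q_1=\beta t^2+(1-\beta)y_0^2+(\beta-\alpha)y_1^2-s^2,\\
q_5&=\alpha q_2-q_1=\alpha t^2+(1-\alpha)y_0^2-(\beta-\alpha)y_2^2-s^2 .
\end{align*}
The last has signature $(2,2,1)$. The first two have signature $(3,1,1)$ and their positive combinations are Lorentzian, so they bound a second sector.

The form $q_1+q_2$ is positive definite on $\{y_0=0\}$, and $q_3+q_4$ is positive definite on $\{s=0\}$. So Proposition~\ref{prop:hull} applies to the first sector with $h=y_0$, and to the second with $h=s$. Since $s/y_0$ has opposite signs on the two spheres, exactly one of $\ell/y_0$ and $\ell/s$ has constant sign on $X(\R)$ for any admissible $\ell$. The algebraic boundary is $V_1\cup V_2$ in the first case and $V_3\cup V_4$ in the second. The charts $\ell=y_0$ and $\ell=s$ realize both.
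\end{proof}

In the classification of real Del Pezzo surfaces of degree $4$ \cite{Kol,Rus}, those with real locus $S^2$, $S^1\times S^1$ and $S^2\sqcup S^2$ are the types $Q^{3,1}(0,4)$, $Q^{2,2}(0,4)$ and $\mathbb D_4$, respectively. With these names we arrive at \cite[Theorem 3.7]{MRS}, including the description of the two pairs in \cite[Proposition 3.5]{MRS}.

\begin{theorem}\label{thm:delpezzo}
A smooth real Del Pezzo surface $X\subset\PP^4$ of degree $4$ has compact real locus in some affine chart if and only if it contains no real line. If this holds and $X(\R)\neq\emptyset$, then $X(\R)$ is homeomorphic to $S^2$, $S^1\times S^1$ or $S^2\sqcup S^2$, so $X$ has type $Q^{3,1}(0,4)$, $Q^{2,2}(0,4)$ or $\mathbb D_4$. All three types occur.

In every admissible chart, $\partial_a(\conv_\ell X)$ is the union of two singular quadrics of the pencil with signature $(3,1,1)$, and so it has degree $4$. For the first two types, these are the only real quadrics of that signature in the pencil. For type $\mathbb D_4$ there are four. They form two pairs, each bounding a Lorentzian sector. Every admissible chart selects one of the two pairs, and both pairs occur.
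\end{theorem}

\begin{proof}
The case $X(\R)=\emptyset$ is trivial. A real line meets every real hyperplane, so it rules out admissible charts. If $X$ has no real line, then Propositions~\ref{prop:lines}, \ref{prop:normal} and \ref{prop:hull} give an admissible $h$, and Proposition~\ref{prop:types} gives the topology and the signatures. If $X(\R)$ is connected, then $\ell/h$ has constant sign on it for every admissible $\ell$, and Proposition~\ref{prop:hull} gives the algebraic boundary. The disconnected case is part of Proposition~\ref{prop:types}. The following example realizes the three types.
\end{proof}

\begin{example}
Let $a=y_1^2+y_2^2-y_0^2$, and let $b$ be one of
\[
(y_1-y_0)^2+y_2^2-y_0^2,\qquad 4y_1^2+y_2^2-2y_0^2,\qquad 2y_1^2+3y_2^2-y_0^2 .
\]
Each time, $a$ and $b$ are ellipses in the chart $y_0=1$ with overlapping interiors and four distinct complex common points. So $s^2+a$ and $t^2+b$ define a smooth surface with real points. Their positive combinations are positive definite on $\{y_0=0\}$ and negative somewhere, hence Lorentzian. We have $m=2$, $4$ and $0$, respectively.
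\end{example}

\section{Bordiga}

Let $X$ be the blow up of $\PP^2$ in five generic pairs of conjugate points $p_i,\bar p_i$, embedded in $\PP^4$ by the quartics through them. In particular, no three base points lie on a line, no six on a conic, and not all ten on a cubic. Hyperplanes correspond to quartics through the base points, and $X(\R)=\PP^2(\R)$.

\subsection[The complex picture]{The $\C$omplex picture}

An irreducible plane quartic has at most three singular points, and three such points are never collinear. Being singular at $k=2$ points, or at $k=3$ non-collinear points, imposes $3k$ independent linear conditions. So the closure of the family of irreducible quartics with at least $k$ singular points is irreducible of dimension $14-k$. The ten generic base points cut it down to a variety $Y_k\subset(\PP^4)^*$ of pure dimension $4-k$, which is denoted by $X^{[k]}_{(B)}$ in \cite{MRS}. We write $Y_k^*$ for the union of the duals of its components.

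\subsection[The real picture]{The $\R$eal picture}

Choose one point from each pair, and let $c$ be the conic through these five points. Then $c\bar c$ is a nonnegative quartic through all base points. In this way we obtain $16$ real hyperplanes $H_1,\dots,H_{16}$. Two such conics with four base points in common meet nowhere else. Hence the sum of the $16$ quartics is strictly positive, and admissible charts exist. In any of them, the supporting hyperplanes are the nonnegative quartics through the base points that have a real zero. The corresponding face is the convex hull of the images of the real zeros, and these zeros are singular points of the quartic.

The $H_i$ account for all reducible nonnegative quartics through the base points. Indeed, a real linear factor would be a double factor, and the ten points would lie on a cubic. Of two real quadratic factors, one would contain three conjugate pairs. So the quartic is $c\bar c$, and $c$ contains one point of each pair.

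\begin{theorem}\label{thm:bordiga}
For every admissible $\ell$,
\[
\partial_a(\conv_\ell X)\subset Y_2^*\cup Y_3^*\cup H_1\cup\dots\cup H_{16}.
\]
For a nonempty open set of base points, some $H_i$ is a component of $\partial_a(\conv_\ell X)$, and it is not contained in $Y_2^*\cup Y_3^*$.
\end{theorem}

\begin{proof}
Let $Z$ be a component other than the $H_i$. The boundary of $\conv_\ell X$ contains a nonempty open semi-algebraic set $U$ of smooth real points of $Z$ that avoids $X$ and all $H_i$. The supporting hyperplane at $z\in U$ is $T_zZ$. Its quartic is irreducible and has at least two real zeros. So it has exactly $k$ real zeros on a three-dimensional subset of $U$, for $k=2$ or $k=3$. On this subset, the fibers of $z\mapsto T_zZ$ lie in faces of dimension at most $k-1$. Hence the image has dimension at least $4-k$. It lies in $Y_k$ and is Zariski dense in $Z^*$. Thus $Z^*$ is a component of $Y_k$, and $Z\subset Y_k^*$ by biduality.

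For the second claim, choose $p_1,\dots,p_5$ on the smooth conic
\[
c=(x_1^2-x_0^2)+\sqrt{-1}\,(x_2^2-x_0^2).
\]
Its real and imaginary parts meet transversally in the four real points $[1,\pm1,\pm1]$. Four real zeros persist when the $p_i$ move slightly, so we may assume that the base points are generic. The strict transform of $c$ is a smooth rational curve of degree $2\cdot4-5=3$ in $\PP^4$, that is, a twisted cubic. Any four of its points are linearly independent. So $c\bar c$ exposes a tetrahedron, and its hyperplane is a component of the algebraic boundary. By biduality, a hyperplane is not the dual of a curve or of a surface.
\end{proof}

The inclusion in \cite[Theorem 4.10]{MRS} omits the $H_i$. The argument there takes every quartic that splits into two conics to change sign, which fails for conjugate conics. With the value $\deg Y_3^*=384$ computed in \cite{MRS}, which we do not revisit, the degree bound becomes $\deg Y_2^*+384+16$.

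\end{document}
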